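\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\newcommand{\subsect}[1]{\subsection{#1}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\Di}{\mathbb D}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}

\begin{document}

\title[Triviality of Holomorphic Banach Vector Bundles]{A Short Proof of the Triviality Theorem for Holomorphic Banach Vector Bundles on the Maximal Ideal Space of $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Holomorphic Banach vector bundle, bounded analytic functions, weighted Cauchy kernel, operator corona problem}
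\subjclass[2020]{Primary 30H05. Secondary 30H80, 32L05}

\begin{abstract}
We give a short proof of Brudnyi's criterion for a holomorphic Banach vector bundle on the maximal ideal space of $H^\infty$ to be trivial. Runge approximation and Cartan-type gluing are replaced by a Neumann series in a weighted norm and a linear ordinary differential equation. The same series solves the operator corona problem for functions with relatively compact range.
\end{abstract}


\maketitle

\sect{Formulation of Main Results}
\subsect{}
Let $H^\infty$ be the algebra of bounded holomorphic functions on the unit disk $\Di$, and let $M$ be its maximal ideal space. We regard elements of $H^\infty$ as continuous functions on the compact space $M$. By the corona theorem \cite{C}, the disk is a dense open subset of $M$. For an open set $U\subset M$ and a complex Banach space $X$, we write $\mathcal O(U;X)$ for the space of continuous maps $U\to X$ that are holomorphic on $U\cap\Di$. Spaces $L(X,Y)$ of bounded operators, the algebra $L(X)$ and its group of units $GL(X)$ carry the norm topology.

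A {\em holomorphic Banach vector bundle} $E$ on $M$ with fibre $X$ is given by an open cover $(U_i)$ of $M$ and a cocycle $g_{ij}\in\mathcal O(U_i\cap U_j;GL(X))$. As in \cite[Sect.~7]{Br1}, we express triviality in terms of the cocycle: $E$ is {\em holomorphically} (respectively, {\em topologically}) {\em trivial} if
\begin{equation}\label{split}
g_{ij}=h_ih_j^{-1}\quad\text{on}\quad U_i\cap U_j
\end{equation}
for some holomorphic (respectively, continuous) maps $h_i:U_i\to GL(X)$. Let $GL_0(X)$ be the identity component of $GL(X)$. Reducing the cocycle modulo $GL_0(X)$ gives a principal bundle $E_{C(GL(X))}$ whose fibre is the discrete group $C(GL(X)):=GL(X)/GL_0(X)$.

Our aim is a short proof of the following theorem of Brudnyi \cite[Th.~1.1, Cor.~1.2]{Br1}.

\begin{Th}\label{bundle}
Let $X$ be any complex Banach space. A holomorphic Banach vector bundle $E$ on $M$ with fibre $X$ is holomorphically trivial exactly when the principal bundle $E_{C(GL(X))}$ is trivial.
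\end{Th}

\begin{Cor}\label{cor}
If $E$ is topologically trivial, or if all $g_{ij}$ take values in $GL_0(X)$, then $E$ is holomorphically trivial.
\end{Cor}

We prove this, as \cite{Br1} does, with $L(X)$ replaced by an arbitrary unital Banach algebra; see Theorem \ref{principal}.

\subsect{}
The theorem was motivated by the question of Sz.-Nagy \cite{SN} on bounded analytic left inverses of operator functions. Let $H^\infty_{\rm comp}(X)$ denote the space of holomorphic maps $\Di\to X$ with relatively compact range. Vitse \cite{V} treated uniform limits of finite sums $\sum f_kL_k$ with $f_k\in H^\infty$ and constant operators $L_k$. These limits would exhaust $H^\infty_{\rm comp}$ if $H^\infty$ had the approximation property; the recent preprint \cite{LS} asserts that it does not. The whole class was treated in \cite[Th.~1.3, 1.5]{Br1}, and we recover those results too.

\begin{Th}\label{corona}
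Let $X_1,X_2$ be complex Banach spaces. Suppose that the values of $F\in H^\infty_{\rm comp}(L(X_1,X_2))$ have left inverses $G_z$, $z\in\Di$, with $\sup_z\|G_z\|<\infty$.
\begin{itemize}
\item[(1)] There is $G\in H^\infty_{\rm comp}(L(X_2,X_1))$ with $GF=I_{X_1}$.
\item[(2)] If $GL(Y)$ is connected for $Y:=\Ker G_0$, then $F=H|_{X_1}$ for some pointwise invertible $H\in H^\infty_{\rm comp}(L(X_1\oplus Y,X_2))$ whose inverse belongs to $H^\infty_{\rm comp}(L(X_2,X_1\oplus Y))$.
\end{itemize}
\end{Th}

\subsect{}
In \cite{Br1} local trivializations are glued one at a time. This requires the $\db$-, Runge and tensor product theorems of \cite{Br2}, lemmas of Cousin and Cartan type, a corona theorem for certain compact subsets of $M$, a description of the components of groups of invertible elements in tensor products, and a lift to the universal cover of the structure group. The extension to Banach Lie groups in \cite{Br3} also proceeds by gluing and lifting. We need none of these steps.

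Instead, we smooth a continuous trivialization. Making it holomorphic then amounts to finding an invertible solution of one equation $\db u=\omega u$. The difficulty is that $\omega$ need not be small. In Section 3 we construct an explicit right inverse of $\db$ whose norm is {\em as small as we please} in a suitable equivalent norm. Thus linear equations $\db v=Av+\eta$ can be solved by a Neumann series however large $A$ is. In Section 4 an ordinary differential equation turns such solutions into the invertible $u$.

The facts about $H^\infty$ that we quote, besides the corona theorem, are listed in subsection 2.1. They include two substantial theorems of Su\'arez on the topology of $M$. All of these facts also underlie the proof in \cite{Br1}. No result of \cite{Br1,Br2,Br3,Br4} is assumed.

Several ideas are borrowed. The use of Su\'arez's theorem to keep $\db$-data away from the trivial Gleason parts comes from \cite{Br1,Br2}. So does the interpolation operator of Lemma \ref{interp}; see \cite[Prop.~3.7]{Br2} and \cite[Prop.~2.4]{Br4}, where it is used to solve $\db v=\eta$ with unweighted bounds. Cauchy kernels with exponential weights are classical \cite{BA}, and renorming to obtain a contraction is Bielecki's device \cite{Bi}. Section 4 is an instance of Moser's deformation method \cite{Mo}. For a derivation of an Oka principle from linearized equations in another setting, see \cite{BP}. What we add is the weighted estimate on $M$ in Proposition \ref{weighted}, and the observation that it makes approximation and gluing unnecessary.

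\sect{Preliminary Results}
\subsect{Maximal Ideal Space of $H^\infty$}
Let $M_s$ be the set of points of $M$ that lie in the closure of no interpolating sequence. By Hoffman's theorem \cite{H} this is the set of trivial Gleason parts. Put $\Di_r:=\{w\in\Co\,;\,|w|<r\}$. We use the following results.
\begin{itemize}
\item[(A)] The set $M_s$ is compact and totally disconnected \cite{H,S2}.
\item[(B)] The covering dimension of $M$ is $2$, and the \v{C}ech cohomology group $H^2(M,\Z)$ vanishes \cite{S1}.
\item[(C)] Let $b$ be the Blaschke product of an interpolating sequence $(z_n)$. There are $p_n\in H^\infty$ and $c\ge1$ with $p_n(z_m)=\delta_{nm}$ and $\sum_n|p_n|\le c$ on $\Di$ \cite[Ch.~VII, Th.~2.1]{Ga}. For some $\delta\in(0,1)$, the set $\{z\in\Di\,;\,|b(z)|<\delta\}$ is a disjoint union of domains $V_n\ni z_n$, each mapped by $b$ biholomorphically onto $\Di_\delta$ \cite[Ch.~X, Lm.~1.4]{Ga}.
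\end{itemize}

Fact (B) enters only through the next lemma, which is standard homotopy theory.

\begin{Lm}\label{top}
Let $\Gamma$ be the identity component of the group of units of a unital Banach algebra. Every topological principal $\Gamma$-bundle on $M$ is trivial.
\end{Lm}
\begin{proof}
Such bundles are classified by the set $[M,B\Gamma]$ of homotopy classes of maps into the classifying space. Since $\Gamma$ is path connected, $B\Gamma$ is simply connected. It has the homotopy type of a CW complex because the powers $\Gamma^n$, being open subsets of Banach spaces, do; see \cite{P} and \cite[App.~A]{Se}. Hence $[M,B\Gamma]=\varinjlim\,[N,B\Gamma]$, where $N$ runs over the nerves of finite open covers of $M$ (the \v{C}ech expansion, see \cite{MS}). By (B) we may restrict to $\dim N\le2$. For such $N$ the Hopf--Whitney classification theorem \cite[Ch.~8, \S1]{Sp} and the universal coefficient theorem give natural bijections
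\[
[N,B\Gamma]\cong H^2(N,\pi_2(B\Gamma))\cong H^2(N,\Z)\otimes\pi_2(B\Gamma).
\]
In the limit, $[M,B\Gamma]\cong H^2(M,\Z)\otimes\pi_2(B\Gamma)=0$.
\end{proof}

\subsect{Interpolation on Level Sets}
We denote the supremum norm on $C(M;X)$ by $\|\cdot\|_\infty$.

\begin{Lm}\label{interp}
For each interpolating Blaschke product $b$ there are $r\in(0,1)$ and $C_b>0$ with the following properties.
\begin{itemize}
\item[(a)] For every Banach space $X$ there are linear maps $Q_w:C(M;X)\to\mathcal O(M;X)$, $w\in\Di_r$, such that $Q_wh$ is jointly continuous in $(w,h)$ and, with $Z_w:=\{z\in\Di\,;\,b(z)=w\}$,
\[
Q_wh=h\ \text{ on }Z_w,\qquad \|Q_wh\|_\infty\le C_b\sup_{Z_w}\|h\|.
\]
\item[(b)] For every $f\in H^\infty$ the function $f'/b'$ extends continuously from $O_b\cap\Di$ to $O_b:=\{x\in M\,;\,|b(x)|<r\}$.
\end{itemize}
\end{Lm}
\begin{proof}
(a) In the notation of (C), let $\zeta_n:\Di_\delta\to V_n$ be the inverse branches of $b$. Let $S$ be the Banach space of sequences in $X$ with relatively compact range, under the supremum norm. Define
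\[
P(\xi):=\sum_n p_n\xi_n\quad(\xi\in S),\qquad R_wh:=\bigl(h(\zeta_n(w))\bigr)_n\quad(h\in C(M;X)).
\]
Sequences with finitely many values are dense in $S$, and $P$ sends them into $H^\infty\otimes X$. Since $\Di$ is dense in $M$, it follows that $P:S\to\mathcal O(M;X)$ with $\|P\|\le c$. Also, $R_w:C(M;X)\to S$ is a contraction, and $R_0P=I_S$.

For $h\in\mathcal O(M;X)$ the functions $h\circ\zeta_n$ are holomorphic on $\Di_\delta$ and bounded by $\|h\|_\infty$. By the Cauchy estimates, $R_wh$ is holomorphic in $w$ and $R_wP$ is norm continuous in $w$. By the Schwarz lemma, $\|R_wP-I_S\|\le 2c|w|/\delta$. So for $|w|<r:=\delta/(4c)$ the operator $J_w:=P(R_wP)^{-1}$ is norm continuous in $w$ and satisfies $R_wJ_w=I_S$ and $\|J_w\|\le 2c=:C_b$. Put $Q_w:=J_wR_w$.

It remains to check that $w\mapsto R_wh$ is continuous for every $h\in C(M;X)$. The scalar $h$ with this property form a closed self-adjoint algebra containing $H^\infty$, which is $C(M)$ by the Stone--Weierstrass theorem. The general case follows because $C(M)\otimes X$ is dense in $C(M;X)$.

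(b) Take $X=\Co$. The derivative $d(w):=\frac{d}{dw}R_wf=\bigl((f'/b')(\zeta_n(w))\bigr)_n$ is continuous in $w$. The required extension is $x\mapsto\bigl(J_{b(x)}d(b(x))\bigr)(x)$.
\end{proof}

For each $b$ we fix $C_b$ and $O_b$ once and for all. Since $b$ vanishes on the closure of its zero sequence, the open sets $O_b$ cover $M\setminus M_s$.

\subsect{Partitions of Unity}
For continuous Banach-valued functions $u,\eta$ on an open subset of $\Di$, the equation $\db u=\eta$ means that $\partial u/\partial\bar z=\eta$ in the sense of distributions. It is preserved under locally uniform limits of $u$ and $\eta$. By mollification, the Leibniz rule holds, and $\db u=0$ implies that $u$ is holomorphic. For functions defined on $M$, such equations refer to their restrictions to $\Di$.

Call a function $\eta:\Di\to X$ {\em admissible} if it is a finite sum
\begin{equation}\label{adm}
\eta=\sum_{k=1}^m\eta_k\,\overline{b_k'},\qquad \eta_k\in C(M;X),\quad \supp\eta_k\subset O_{b_k},
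\end{equation}
where the $b_k$ are interpolating Blaschke products. Admissible functions form a $C(M)$-module.

\begin{Lm}\label{partition}
Every open cover of $M$ has a finite subordinate continuous partition of unity $(\rho_\nu)$ such that each $\rho_\nu$ is smooth on $\Di$ and $\db\rho_\nu$ is admissible.
\end{Lm}
\begin{proof}
Let $U$ be a member of the cover and $x\in U$. If $x\in M_s$, use (A) to choose a relatively clopen subset $K$ of $M_s$ with $x\in K\subset U$. Otherwise put $K:=\{x\}$. The compact sets $K$ and $K':=(M_s\setminus K)\cup(M\setminus U)$ are disjoint. By the Urysohn lemma and the Stone--Weierstrass theorem, there is a real-valued polynomial $p$ in finitely many $f_l\in H^\infty$ and their conjugates with $p>1$ on $K$ and $p<0$ on $K'$. Let $\theta\ge0$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\psi:=\theta\circ p$ is supported in $U$, and $\psi(x)=1$.

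By the chain rule, $\db\psi=\sum_l a_l\overline{f_l'}$, where the $a_l\in C(M)$ are supported in the compact set $\{0\le p\le1\}\subset M\setminus M_s$. A continuous partition of unity splits each $a_l$ into finitely many functions $a$, each supported in some $O_b$. Since $a\overline{f_l'}=a\,\overline{(f_l'/b')}\;\overline{b'}$, Lemma \ref{interp}\,(b) shows that $\db\psi$ is admissible.

Choose finitely many such functions $\psi_\nu$ whose sum is positive on $M$, and put $\rho_\nu:=\psi_\nu/\sum_\mu\psi_\mu$. Then $\db\rho_\nu$ is a $C(M)$-linear combination of the $\db\psi_\mu$.
\end{proof}

If $a$ is a continuous Banach-valued function on a neighbourhood of $\supp\rho_\nu$, then $a\,\db\rho_\nu$, extended by zero, is admissible too. Indeed, we may first multiply $a$ by a continuous cutoff equal to $1$ on $\supp\rho_\nu$.

\sect{Weighted Cauchy-type Integral}
Fix interpolating Blaschke products $b_1,\dots,b_m$ and let $\beta:=(b_1,\dots,b_m):M\to\Co^m$. On $\Co^m$ we use the Euclidean norm and the product $\langle \xi,\xi'\rangle=\sum \xi_k\overline{\xi_k'}$. For $\lambda>0$ the formula
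\[
\|h\|_\lambda:=\max_{x\in M}e^{-\lambda|\beta(x)|^2}\|h(x)\|
\]
defines a norm on $C(M;X)$ equivalent to $\|\cdot\|_\infty$.

\begin{Proposition}\label{weighted}
For every $\lambda>0$ and $1\le k\le m$ there is a linear map $T_k$ from $\{h\in C(M;X)\,;\,\supp h\subset O_{b_k}\}$ to $C(M;X)$ such that
\[
\db(T_kh)=h\,\overline{b_k'}\qquad\text{and}\qquad\|T_kh\|_\lambda\le C_{b_k}\sqrt{\pi/\lambda}\;\|h\|_\lambda .
\]
\end{Proposition}
\begin{proof}
Write $b:=b_k$, and take $r$ and $Q_w$ from Lemma \ref{interp}. For $x,y\in M$ and $w\in\Di_r$ put
\[
h_x(y):=e^{2\lambda\langle\beta(x)-\beta(y),\,\beta(y)\rangle}h(y),\qquad \Phi(x,w):=(Q_wh_x)(x).
\]
The map $x\mapsto h_x\in C(M;X)$ is an entire function of $\beta(x)$, and $Q_w$ takes values in $\mathcal O(M;X)$. Hence $\Phi$ is jointly continuous and is holomorphic in $x\in\Di$. On the compact set $\supp h$ we have $|b|\le r'$ for some $r'<r$, so $\Phi(x,w)=0$ for $|w|>r'$ by the estimate in Lemma \ref{interp}\,(a). We extend $\Phi$ by zero to a compactly supported continuous function on $M\times\Co$. Then
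\begin{equation}\label{diag}
\Phi(z,b(z))=h(z),\qquad z\in\Di .
\end{equation}
Indeed, for $|b(z)|<r$ the left side equals $h_z(z)=h(z)$, and otherwise both sides vanish.

With $\sigma$ denoting area measure, define
\[
(T_kh)(x):=\frac1\pi\int_\Co\frac{\Phi(x,w)}{b(x)-w}\,d\sigma(w)=\frac1\pi\int_{|w|\le 2}\frac{\Phi(x,b(x)-w)}{w}\,d\sigma(w).
\]
In the last integral $1/w$ is integrable and the numerator is continuous on the compact set $M\times\{|w|\le2\}$. Therefore $T_kh\in C(M;X)$.

To compute $\db(T_kh)$, approximate $1/(\pi w)$ in $L^1_{\rm loc}$ by $\kappa_\varepsilon(w):=\bar w/(\pi(|w|^2+\varepsilon))$. Since $\Phi(z,w)$ is holomorphic in $z$,
\[
\db\int_\Co\Phi(z,w)\,\kappa_\varepsilon(b(z)-w)\,d\sigma(w)=\overline{b'(z)}\int_\Co\Phi(z,w)\,(\db\kappa_\varepsilon)(b(z)-w)\,d\sigma(w).
\]
The functions $\db\kappa_\varepsilon=\varepsilon/(\pi(|w|^2+\varepsilon)^2)$ form an approximate identity. Letting $\varepsilon\to0$ and using \eqref{diag}, we get $\db(T_kh)=h\overline{b'}$.

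Finally, the identity $2\,{\rm Re}\langle \xi-\xi',\xi'\rangle=|\xi|^2-|\xi'|^2-|\xi-\xi'|^2$ gives
\[
e^{-\lambda|\beta(x)|^2}\|h_x(y)\|\le e^{-\lambda|\beta(x)-\beta(y)|^2}\|h\|_\lambda\le e^{-\lambda|b(x)-b(y)|^2}\|h\|_\lambda .
\]
Taking the supremum over $y\in Z_w$, we obtain
\[
e^{-\lambda|\beta(x)|^2}\|\Phi(x,w)\|\le C_b\,e^{-\lambda|b(x)-w|^2}\|h\|_\lambda .
\]
The required estimate follows, because $\frac1\pi\int_\Co|w|^{-1}e^{-\lambda|w|^2}d\sigma(w)=\sqrt{\pi/\lambda}$.
\end{proof}

\begin{Th}\label{linear}
Let $A:\Di\to L(X)$ and $\eta:\Di\to X$ be admissible. There is a continuous path $[0,1]\ni t\mapsto v_t\in C(M;X)$ such that
\[
\db v_t=tAv_t+\eta .
\]
\end{Th}
\begin{proof}
Adding zero terms, write $A=\sum A_k\overline{b_k'}$ and $\eta=\sum\eta_k\overline{b_k'}$ as in \eqref{adm} with the same $b_1,\dots,b_m$. By Proposition \ref{weighted}, the operator $Wv:=\sum_kT_k(A_kv)$ on $C(M;X)$ satisfies
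\[
\|Wv\|_\lambda\le\sqrt{\pi/\lambda}\,\Bigl(\sum_kC_{b_k}\|A_k\|_\infty\Bigr)\|v\|_\lambda\le\tfrac12\|v\|_\lambda
\]
if $\lambda$ is large enough. Put $v_t:=\sum_{n\ge0}t^nW^n\bigl(\sum_kT_k\eta_k\bigr)$. The series converges uniformly in $t$, and $v_t=\sum_kT_k(tA_kv_t+\eta_k)$. Now apply $\db$.
\end{proof}

\sect{Invertible Solutions of $\db$-equations}
Let $B$ be a complex unital Banach algebra and $B^{-1}$ its group of units.

\begin{Th}\label{gauge}
For every admissible $\omega:\Di\to B$ there is $u\in C(M;B^{-1})$ with $\db u=\omega u$.
\end{Th}
\begin{proof}
Theorem \ref{linear}, with $X:=B$, $Av:=\omega v-v\omega$ and $\eta:=\omega$, gives a continuous path $v_t\in C(M;B)$ with
\begin{equation}\label{lin}
\db v_t=t(\omega v_t-v_t\omega)+\omega .
\end{equation}
Let $\mathcal B$ be the Banach algebra of those $u\in C(M;B)$ for which $\db u$ is continuous on $\Di$ and the norm $\|u\|_\infty+\sup_{z\in\Di}(1-|z|^2)\|\db u(z)\|$ is finite. By \eqref{adm} and the Schwarz--Pick lemma, $(1-|z|^2)\omega(z)$ is bounded. So \eqref{lin} shows that $v_t$ is a continuous path in $\mathcal B$. Solve in $\mathcal B$ the linear differential equation
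\[
\dot u_t=v_tu_t,\qquad u_0=1,\qquad 0\le t\le1 .
\]
Each $u_t$ is invertible: its inverse is the solution of $\dot y_t=-y_tv_t$, $y_0=1$. Put $e_t:=\db u_t-t\omega u_t$. At each point of $\Di$, by \eqref{lin},
\[
\dot e_t=(\db v_t)u_t+v_t\db u_t-\omega u_t-t\omega v_tu_t=v_t\db u_t-tv_t\omega u_t=v_te_t .
\]
Since $e_0=0$, we have $e_t=0$ for all $t$. Take $u:=u_1$.
\end{proof}

\sect{Proofs of Theorem \ref{bundle} and Corollary \ref{cor}}
Let $B_0^{-1}$ be the identity component of $B^{-1}$, and let $q$ be the quotient map onto the discrete group $B^{-1}/B_0^{-1}$. A cocycle is said to {\em split} if it has the form \eqref{split}. Theorem \ref{bundle} and Corollary \ref{cor} are both contained in the case $B=L(X)$ of the following statement.

\begin{Th}\label{principal}
For a cocycle $g_{ij}\in\mathcal O(U_i\cap U_j;B^{-1})$ on an open cover $(U_i)$ of $M$, the following are equivalent:
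\begin{itemize}
\item[(1)] $(g_{ij})$ splits holomorphically;
\item[(2)] $(g_{ij})$ splits continuously;
\item[(3)] $(q(g_{ij}))$ splits continuously.
\end{itemize}
\end{Th}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear.

(3)$\Rightarrow$(2). Let $\mathcal P$ be the principal $B^{-1}$-bundle defined by $(g_{ij})$. By (3), the bundle $\mathcal P/B_0^{-1}$ has a continuous section. The preimage of this section in $\mathcal P$ is a principal $B_0^{-1}$-bundle, which has a continuous section by Lemma \ref{top}. So $\mathcal P$ has one as well, and this is (2).

(2)$\Rightarrow$(1). Let $g_{ij}=h_ih_j^{-1}$ with $h_i\in C(U_i;B^{-1})$. Each point $x\in U_k$ has a neighbourhood in $U_k$ on which $\|h_k^{-1}\cdot h_k(x)-1\|<\frac12$. Hence there are a partition of unity $(\rho_\nu)$ as in Lemma \ref{partition}, indices $k_\nu$ and constants $c_\nu\in B$ such that
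\[
\supp\rho_\nu\subset U_{k_\nu}\qquad\text{and}\qquad\|h_{k_\nu}^{-1}c_\nu-1\|<\tfrac12\ \text{ on }\supp\rho_\nu .
\]
Define, extending each term by zero,
\[
s_i:=\sum_\nu\rho_\nu\,g_{ik_\nu}c_\nu\in C(U_i;B).
\]
The cocycle identity gives $s_i=g_{ij}s_j$. The function $h_i^{-1}s_i=\sum_\nu\rho_\nu h_{k_\nu}^{-1}c_\nu$ is within $\frac12$ of $1$, so $s_i$ takes values in $B^{-1}$. As $g_{ik}=s_is_k^{-1}$ is holomorphic, on $U_i\cap\Di$ we have
\[
\db s_i=\sum_\nu g_{ik_\nu}c_\nu\,\db\rho_\nu=-s_i\omega,\qquad\text{where}\quad\omega:=-\sum_\nu s_{k_\nu}^{-1}c_\nu\,\db\rho_\nu .
\]
The function $\omega$ does not depend on $i$, and it is admissible by the remark after Lemma \ref{partition}. Take $u$ from Theorem \ref{gauge}. Then $\db(s_iu)=-s_i\omega u+s_i\omega u=0$. Thus $s_iu\in\mathcal O(U_i;B^{-1})$ and $g_{ij}=(s_iu)(s_ju)^{-1}$.
\end{proof}

\sect{Proof of Theorem \ref{corona}}
\begin{proof}
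We first extend $F$ to $M$ (cf.\ \cite[Prop.~1.3]{Br2}). Let $K$ be the compact closure of $F(\Di)$. For each bounded linear functional $\ell$, the function $\ell\circ F\in H^\infty$ is continuous on $M$. Hence $F(z)$ has exactly one cluster point in $K$ as $z\to x\in M$, and this defines a weakly continuous map $M\to K$. The weak and norm topologies agree on $K$, so $F\in\mathcal O(M;L(X_1,X_2))$.

(1) Given $x\in M$, choose $z\in\Di$ with $\|G_z\|\,\|F(x)-F(z)\|<1$. Near $x$ the function $G_zF$ is invertible, and $(G_zF)^{-1}G_z$ is a holomorphic left inverse of $F$. Patching these local inverses by Lemma \ref{partition}, we get $\Theta\in C(M;L(X_2,X_1))$ such that $\Theta F=I_{X_1}$ and $\eta:=\db\Theta$ is admissible. Note that $\eta F=\db(\Theta F)=0$. By Theorem \ref{linear} there is $v\in C(M;L(X_2,X_1))$ with $\db v=vF\eta-\eta$. Put $G:=\Theta+v(I_{X_2}-F\Theta)$. Then $GF=I_{X_1}$ and
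\[
\db G=\eta+(vF\eta-\eta)(I_{X_2}-F\Theta)-vF\eta=0 .
\]
So $G\in\mathcal O(M;L(X_2,X_1))$. In particular, its range is compact.

(2) The holomorphic idempotent $\Pi:=I_{X_2}-FG$ has range $\Ker G(x)$ at $x\in M$. For $x$ near a given point $x_0$, the operator
\[
\Pi(x)\Pi(x_0)+(I_{X_2}-\Pi(x))(I_{X_2}-\Pi(x_0))
\]
is invertible, is holomorphic in $x$, and conjugates $\Pi(x_0)$ to $\Pi(x)$. Since $M$ is connected, the spaces $\Ker G(x)$ therefore form a holomorphic Banach vector bundle with fibre $\Ker G(0)\cong X_2/F(0)X_1\cong Y$. By Corollary \ref{cor} there is $\Sigma\in\mathcal O(M;L(Y,X_2))$ such that $\Sigma(x)$ maps $Y$ isomorphically onto $\Ker G(x)$ for every $x$. As $X_2=F(x)X_1\oplus\Ker G(x)$, the operator
\[
H(x)(\xi,y):=F(x)\xi+\Sigma(x)y,\qquad (\xi,y)\in X_1\oplus Y,
\]
is invertible for every $x\in M$. Both $H$ and $H^{-1}$ are continuous on $M$ and holomorphic on $\Di$, which completes the proof.
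\end{proof}

\begin{thebibliography}{Br4}

\bibitem[BA]{BA} B. Berndtsson and M. Andersson, Henkin--Ramirez formulas with weight factors, Ann. Inst. Fourier {\bf 32} (1982), no.~3, 91--110.

\bibitem[Bi]{Bi} A. Bielecki, Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, Bull. Acad. Polon. Sci. Cl. III {\bf 4} (1956), 261--264.

\bibitem[BP]{BP} J. Bohr and G. P. Paternain, The transport Oka--Grauert principle for simple surfaces, arXiv:2108.05125.

\bibitem[Br1]{Br1} A. Brudnyi, Holomorphic Banach vector bundles on the maximal ideal space of $H^\infty$ and the operator corona problem of Sz.-Nagy, arXiv:1103.5237.

\bibitem[Br2]{Br2} A. Brudnyi, Banach-valued holomorphic functions on the maximal ideal space of $H^\infty$, Invent. Math. {\bf 193} (2013), 187--227; arXiv:1103.2347.

\bibitem[Br3]{Br3} A. Brudnyi, Oka principle on the maximal ideal space of $H^\infty$, arXiv:1707.01482.

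\bibitem[Br4]{Br4} A. Brudnyi, $L^\infty$ estimates for the Banach-valued $\bar\partial$-problem in a disk, arXiv:2208.11238.

\bibitem[C]{C} L. Carleson, Interpolations by bounded analytic functions and the corona problem, Ann. of Math. {\bf 76} (1962), 547--559.

\bibitem[Ga]{Ga} J. B. Garnett, Bounded Analytic Functions, Academic Press, 1981.

\bibitem[H]{H} K. Hoffman, Bounded analytic functions and Gleason parts, Ann. of Math. {\bf 86} (1967), 74--111.

\bibitem[LS]{LS} R. Liu and J. Shen, A cohomological obstruction to the approximation property in $H^\infty(\mathbb D)$, arXiv:2612.20622.

\bibitem[MS]{MS} S. Marde\v{s}i\'c and J. Segal, Shape Theory, North-Holland, 1982.

\bibitem[Mo]{Mo} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. {\bf 120} (1965), 286--294.

\bibitem[P]{P} R. S. Palais, Homotopy theory of infinite dimensional manifolds, Topology {\bf 5} (1966), 1--16.

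\bibitem[Se]{Se} G. Segal, Categories and cohomology theories, Topology {\bf 13} (1974), 293--312.

\bibitem[Sp]{Sp} E. H. Spanier, Algebraic Topology, McGraw-Hill, 1966.

\bibitem[S1]{S1} D. Su\'arez, \v{C}ech cohomology and covering dimension for the $H^\infty$ maximal ideal space, J. Funct. Anal. {\bf 123} (1994), 233--263.

\bibitem[S2]{S2} D. Su\'arez, Trivial Gleason parts and the topological stable rank of $H^\infty$, Amer. J. Math. {\bf 118} (1996), 879--904.

\bibitem[SN]{SN} B. Sz.-Nagy, A problem on operator valued bounded analytic functions, Zap. Nauchn. Sem. LOMI {\bf 81} (1978), 99.

\bibitem[V]{V} P. Vitse, A tensor product approach to the operator corona problem, J. Operator Theory {\bf 50} (2003), 179--208.

\end{thebibliography}

\end{document}
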